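\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\fp}{{\rm fp}\!\int}
\title{Two-Loop Corrections to the $Zb\overline{b}$ Vertex and\\
Implications for the Parameters of TC Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We calculate the complete two-loop correction to the $Zb\overline{b}$ vertex
from top Yukawa couplings and scalar self-couplings, in the gaugeless limit,
for any number of scalar doublets of any color with arbitrary masses and
potential. The result is one convergent integral over one-loop functions.
For a heavy color-singlet or color-octet doublet we evaluate it in closed form
at leading power, including the non-logarithmic terms. For the octet coupling
of the one-generation technicolor model and weak scalar self-couplings, the
new terms lower the vertex correction by 10--14\%. We update the constraints
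on $\xi$ and on the mass of the charged octet.
\end{abstract}

\subsection*{1. Introduction}

The Standard Model (SM) describes the $Z$-pole data well \cite{LEP}. With the
top and Higgs masses measured, its prediction for $R_b$ is much more precise
than the measurement. A bound derived from $R_b$ therefore depends on how well
the effect of the new physics is calculated.

Technicolor (TC) affects the $Zb\overline{b}$ vertex through extended
technicolor (ETC) bosons \cite{CSS} and through charged pseudo-Goldstone bosons
(PGBs). Xiao et al.\ \cite{Xiao} compared both effects with the data in the
one-generation model (OGTM) \cite{FS}. They obtained $\xi<0.28$ for the ETC
Clebsch--Gordan coefficient and $m_{p2}>600$ GeV for the charged color octet.
Their PGB contribution is a one-loop result. The octet couples to the top quark
about ten times more strongly, in squared coupling, than the SM Goldstone boson
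does, so the next order in this coupling matters.

The one-loop vertex is now known for general scalar sectors
\cite{HL,Fontes,GW}. The closest earlier work at two loops is that of Degrassi
and Slavich \cite{DS}, who found the QCD correction for singlet and octet
doublets. The two-loop Yukawa correction is known for the single SM doublet
\cite{Barbieri,FTJ}. Effective field theory has recently supplied two-loop
results for four-quark operators \cite{HS} and next-to-leading logarithms
\cite{HSt}, with applications to a heavy second doublet \cite{BGT,MOR}. Those
methods expand in the heavy mass, and logarithmic accuracy leaves the two-loop
constant undetermined. We know of no full two-loop Yukawa calculation of this
vertex in an extended scalar sector.

In this paper we carry out that calculation. We use the gaugeless limit of
ref.\cite{Barbieri} and remove the conserved part of the $Z$ current, an idea
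familiar from refs.\cite{Bamert,Agashe}. Only three classes of diagrams remain,
and they can be evaluated analytically.

The paper is arranged as follows. Sec.2 collects the data. In Sec.3 we derive
the general two-loop formula and check it against the SM. In Sec.4 we evaluate
it for a heavy doublet and obtain the constraints. Sec.5 contains the
conclusions.

\subsection*{2. $Zb\overline{b}$ vertex, the SM predictions and the data}

Let $\delta g_L$ be the non-oblique shift of the coupling
$g_L=-\frac12+\frac13s_w^2$, and $\delta g_L^{new}$ its excess over the SM
value. The parameter of ref.\cite{Xiao}, defined by
$\Gamma_b=\Gamma_b^{SM}(1+\Delta_b^{new})$, is
\begin{equation}
\Delta_b^{new}=\frac{2g_L\,\delta g_L^{new}}{g_L^2+g_R^2}
=-4.59\,\delta g_L^{new},\qquad
\delta R_b=R_b(1-R_b)\Delta_b^{new}.
\end{equation}
We use $R_b$ alone, since the widths also depend on oblique corrections. The
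measurement is $0.21629\pm0.00066$ \cite{LEP}. The SM value is $0.21582$, with
a theory error of $0.0001$ \cite{fit}. Hence
\begin{equation}
\Delta_b^{new}=0.0028\pm0.0040,\qquad
\delta g_L^{new}=(-0.60\pm0.86)\times10^{-3}.
\end{equation}

Suppose the new couplings involve only the quark doublet that contains the top
mass eigenstate, and no muons. The same vertex then enters $B_s\to\mu^+\mu^-$
\cite{HW,Cheng}:
\begin{equation}
\frac{{\rm BR}}{{\rm BR}_{SM}}=
\Big(1+\frac{2\pi^2v^2}{M_W^2Y_{SM}}\,\delta g_L^{new}\Big)^2 ,
\end{equation}
where $v=246.2$ GeV and $Y_{SM}=0.94$ \cite{Bobeth}. The measured and SM values
are $(3.34\pm0.27)\times10^{-9}$ and $(3.64\pm0.12)\times10^{-9}$ \cite{CM}.

We quote one-sided 95\% limits in two ways. Method I integrates the Gaussian
likelihood over the whole real line, as in ref.\cite{Xiao}. Method II restricts
it to $\delta g_L^{new}\ge0$ and is more conservative. The limits are listed in
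Table 2.

\subsection*{3. Two-loop corrections from charged scalars}

{\bf The models.} We switch off the gauge couplings and all Yukawa couplings
except those of $t_R$. Terms of relative order $M_Z^2/m_t^2$ are thus omitted,
as in refs.\cite{DS,Barbieri}. The scalars are $SU(2)_L$ doublets and singlets
of any color, with an arbitrary renormalizable potential.

We assume that quark number $N_q$ is conserved. We also assume a conserved
charge $T_{3R}$, equal to $\frac12$ for $t_R$, $0$ for $q_L$, $\pm\frac12$ for
scalar doublets and $0$ for scalar singlets. The vacuum preserves color,
electric charge and $T_{3L}+T_{3R}$. This class contains the multi-doublet
models with neutral singlets, the octet model \cite{GW}, and the linear
$SU(8)\times SU(8)$ sigma model of the OGTM.

Let $\phi_i$ be the scalars with $T_{3L}+T_{3R}=-1$, and $\sigma_r$ the real
scalars with $T_{3L}+T_{3R}=0$. The Euclidean Lagrangian contains
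\begin{equation}
m\,\bar tt+(\sigma_r\,\bar t_Lg_rt_R+\phi_i\,\bar b_Ly_it_R+{\rm h.c.})
+c^r_{ij}\,\sigma_r\phi_i^\dagger\phi_j ,
\end{equation}
where $g_r$ and $y_i$ are color matrices. The couplings and $m$ are
$\overline{MS}$ parameters at the scale $\mu$, and the fields are expanded about
the true vacuum. The $\sigma_r$ have squared masses $z_r$. The $\phi_i$
diagonalize the one-loop corrected mass matrix at zero momentum, with
eigenvalues $x_i$. They include the Goldstone boson $G^-$, with $x_G=0$.

Define the charge $X=T_{3L}-T_{3R}+N_q/2$. It vanishes on $b_L$, $t_R$ and all
$\phi_i$, and equals 1 on $t_L$. On the $\sigma_r$ it is an imaginary
antisymmetric matrix $X_{rs}$. Invariance of the Yukawa term gives
$\sum_rg_rX_{rs}=g_s$.

\medskip\noindent
{\bf The result.} Put $\kappa=1/16\pi^2$, $u=k^2$, $D=u+m^2$ and
$\Delta_i=1/(u+x_i)$. A prime means $\partial/\partial u$. Let
$\langle\cdots\rangle$ be one third of the color trace, and
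$Y_i=\langle y_iy_i^\dagger\rangle$. We need the functions
\begin{equation}
\{B,V\}(x,z;u)=-\int_0^1\!d\beta\,\{1,\beta\}
\ln\frac{(1-\beta)x+\beta z+\beta(1-\beta)u}{\mu^2},
\end{equation}
and $e(z;u)=-m^2\partial_xB(x,z;u)|_{x=m^2}$. The subtracted integrals
$\int_l\{1,l\}/[(l^2+x)((k-l)^2+z)]$ equal $\kappa\{B,kV\}$. We write
$\bar B_{rs}$ and $\bar V_{rs}$ for the averages over $z$ between $z_r$ and
$z_s$. Summing over all free internal indices, define
\begin{align}
A_L&=\kappa\sum\langle g_rg_r^\dagger\rangle V(m^2,z_r), &
A_R&=A_L+\kappa\sum Y_iV(0,x_i),\nonumber\\
C&=-\kappa\sum{\rm Re}\langle g_rg_r\rangle B(m^2,z_r), &
E&=\kappa\sum\langle g_rg_r^\dagger\rangle e(z_r),\\
R&=\kappa\sum\langle g_rg_s^\dagger\rangle X_{rs}\bar V_{rs}(m^2)-A_L, &
Z&=\kappa\sum Y_iV(m^2,x_i;0).\nonumber
\end{align}
Through two loops the vertex correction is
\begin{equation}
\begin{split}
2\,\delta g_L=\kappa\int_0^\infty\! u\,du\,\Big\{&
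\sum_iY_i\Delta_i\Big[(1-Z)\frac{m^2}{D^2}+W\Big]+K\\
&-\sum_{ij}\langle y_iy_j^\dagger\rangle\Delta_i\Delta_j
\Big[\frac{m^2\Pi_{ij}}{D^2}+\frac{uP_{ij}}{2D}\Big]\Big\},
\end{split}
\label{main}
\end{equation}
where
\begin{align}
W={}&-\frac{m^2[2uA_R+(u-m^2)(A_L-2C)]}{D^3}+\frac{m^2u(A_L'-4C')}{2D^2}
\nonumber\\
&+\frac{(m^2-u/2)(E+R)}{D^2}+\frac{uR'}{2D},\label{W}\\
\Pi_{ij}={}&\kappa\Big[{\rm tr}(y_i^\dagger y_j)\,DB(m^2,0)
-\sum c^r_{ik}c^r_{kj}B(x_k,z_r)\Big]-(u=0),\label{Pi}\\
P_{ij}={}&\kappa\Big[{\rm tr}(y_i^\dagger y_j)\!\int_0^1\!
\frac{m^2(1-\beta)d\beta}{m^2+\beta u}
+\sum c^r_{ik}c^s_{kj}X_{rs}\bar B'_{rs}(x_k)\Big],\label{P}\\
K={}&\frac{2m\kappa}{D}\,{\rm Re}\sum\Delta_i
\langle y_ig_ry_j^\dagger\rangle c^s_{ij}
\Big\{\delta_{rs}\Big(m^2B[m^2,m^2,x_j]+\frac uDV[m^2,x_j]\Big)\nonumber\\
&\hspace{4.2cm}-X_{rs}\Big(1+\frac u2\partial_u\Big)\bar V_{rs}[m^2,x_j]\Big\}.
\label{K}
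\end{align}
The square brackets in eq.(\ref{K}) denote divided differences in the first mass
argument. The second mass argument of $B$ and $V$ there is $z_r$.

\medskip\noindent
{\bf Derivation.} The $Z$ charge $T_{3L}-s_w^2Q$ is $X/2$ plus unbroken charges.
By the Ward identity the latter are not renormalized at zero momentum transfer.
So we couple a constant field $\omega_\mu$ to $X$, through $k\to k+X\omega$, and
compute the $b_L$ self-energy $\Sigma_b$ at zero momentum. Then $2\delta g_L$ is
the coefficient of $i\sla{\omega}$ in $\Sigma_b$, divided by the wave-function
factor $1+Z$.

Only the top and $\sigma$ propagators depend on $\omega$. To first order, the
chiral blocks of $S=(i\sla{k}+i\sla{\omega}P_L+m)^{-1}$ are
\begin{align}
S_{RR}&=-\frac{i\sla{k}}{D}-\frac{im^2\sla{\omega}}{D^2}, &
S_{LL}&=-\frac{i\sla{k}}{D}+\frac{i\sla{k}\sla{\omega}\sla{k}}{D^2},\nonumber\\
S_{RL}&=\frac mD-\frac{m\,\sla{\omega}\sla{k}}{D^2}, &
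S_{LR}&=\frac mD-\frac{m\,\sla{k}\sla{\omega}}{D^2},
\label{S}
\end{align}
where $S_{RL}=\langle t_R\bar t_L\rangle$, and so on. With
$\Delta_r=1/(q^2+z_r)$, the $\sigma$ propagator is
\begin{equation}
\Delta_{rs}(q)=\delta_{rs}\Delta_r-2\,\omega\!\cdot\!q\,X_{rs}\Delta_r\Delta_s
=\delta_{rs}\Delta_r+X_{rs}\,\omega\!\cdot\!\partial_q\bar\Delta_{rs}.
\label{Drs}
\end{equation}
At one loop $\Sigma_b=-\sum_iY_i\int_kS_{RR}\Delta_i$. This gives the known result
\begin{equation}
2\delta g_L=\kappa\sum_iY_if(x_i/m^2),\qquad
f(x)=\frac{1-x+x\ln x}{(x-1)^2}.
\end{equation}

At two loops one can correct the top line, the $\phi$ line, or the vertex. The
only vertex of $b_L$ is $b\to t\phi$, and the top cannot emit a second $\phi$.
Hence there is no crossed Yukawa diagram, and the only vertex correction
contains a cubic coupling $c^r_{ij}$. Quartic vertices give constants that are
absorbed in the $x_i$.

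(i) {\it Top line.} Insert eqs.(\ref{S},\ref{Drs}) in the one-loop top
self-energy. Use
$-\sla{l}\sla{\omega}\sla{l}/D_l^2=
\omega\cdot\partial_l(\sla{l}/D_l)-m^2\sla{\omega}/D_l^2$, with $D_l=l^2+m^2$,
and integrate by parts. The result is
\begin{align}
\Sigma_{RR}&=i\sla{k}A_R-i\sla{\omega}E-\omega\!\cdot\!\partial_k(i\sla{k}R),
\nonumber\\
\Sigma_{LL}&=i\sla{k}A_L+i\sla{\omega}E
+\omega\!\cdot\!\partial_k[i\sla{k}(A_L+R)],\\
\Sigma_{LR}&=m(C+C'\sla{\omega}\sla{k}),\qquad
\Sigma_{RL}=m(C+C'\sla{k}\sla{\omega}).\nonumber
\end{align}
The $\sigma$ insertion drops out of the last line because $X_{rs}$ is
antisymmetric. We have omitted the imaginary part of $\langle g_rg_r\rangle$,
which cancels between $\Sigma_{LR}$ and $\Sigma_{RL}$.

The change in $S_{RR}$ is $-\sum_{A,B}S_{RA}\Sigma_{AB}S_{BR}$. Keep the term
linear in $\omega$ and average over directions, so that
$\sla{k}\,(\omega\cdot k)\to u\sla{\omega}/4$ and
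$\sla{k}\sla{\omega}\sla{k}\to-u\sla{\omega}/2$. In units of $-i\sla{\omega}$,
the contributions are
\begin{align*}
RR:&\quad-\frac{2m^2uA_R}{D^3}-\frac{u(E+R)}{2D^2}+\frac{u^2R'}{2D^2},\\
LL:&\quad-\frac{2m^2uA_L}{D^3}
+\frac{m^2}{D^2}\Big[A_L+E+R+\frac u2(A_L'+R')\Big],\\
LR+RL:&\quad\frac{2m^2(u-m^2)C}{D^3}-\frac{2m^2uC'}{D^2}.
\end{align*}
Their sum is $W$.

(ii) {\it $\phi$ line.} At momentum $p$, the $t\bar b$ loop and the
$\sigma\phi$ loop give the self-energy $\Pi_{ij}-2\,\omega\cdot p\,P_{ij}$. The
two terms of $P_{ij}$ come from the $\omega$ terms in $S_{RR}$ and in
$\Delta_{rs}$. Set $p=-k$, multiply by $S_{RR}(k)\Delta_i\Delta_j$ and average
over directions. This gives the second line of eq.(\ref{main}).

(iii) {\it Vertex.} With $q=k-l$, the diagram is
\[
-\int_k\!\int_l y_i\,[g_rS_{RL}(k)S_{RR}(l)+g_r^\dagger S_{RR}(k)S_{LR}(l)]\,
y_j^\dagger\,\Delta_i(k)c^s_{ij}\Delta_j(l)\Delta_{rs}(q).
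\]
The two terms are conjugate under $k\leftrightarrow l$, $i\leftrightarrow j$.
The coefficient of $i\sla{\omega}$ is therefore
\[
2m\,{\rm Re}\!\int_k\!\int_l\langle y_ig_ry_j^\dagger\rangle c^s_{ij}
\frac{\Delta_i(k)\Delta_j(l)}{D_kD_l}
\Big[\delta_{rs}\Delta_r\Big(\frac{m^2}{D_l}-\frac{k\cdot l}{D_k}\Big)
-\frac{q\cdot l}{2}X_{rs}\Delta_r\Delta_s\Big].
\]
Partial fractions in $l^2$, together with eq.(\ref{Drs}), turn the $l$ integral
into $K$.

The vertex subgraph is finite. So is $C$, because $\sum_rg_rg_r=0$. The
remaining subdivergences are removed by the field and scalar-mass counterterms.
The outer integrand then falls as $u^{-2}$ times logarithms. It is also
integrable at $u=0$, since $\Pi_{ij}(0)=0$. The outer integral may thus be
taken in four dimensions, which establishes eq.(\ref{main}).

\medskip\noindent
{\bf The SM limit.} From now on $m$ is the pole mass, $y^2=2m^2/v^2$ with
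$v^{-2}=\sqrt2G_F$, and we use units $m=1$. Let
$\delta={\rm Re}(A_L+A_R-2C)$ at $u=-1$. The $\overline{MS}$ squared mass is
$1+\delta$, which replaces $W$ by $\hat W=W+\delta\,(u-1)/D^3$. The
$\overline{MS}$ Goldstone coupling is $Y_G=y^2[1+\delta+\Pi_{GG}'(0)]$.

Write $2\delta g_L^{SM}=\kappa y^2(1+\kappa y^2\tau)$ and $h=m_h^2/m^2$. For
$h=0$ and $\mu=m$, in units of $\kappa y^2$, one finds $\delta-Z=13/4$ and
$\int W\,du=5/4-\pi^2/6$. The fermion loop cancels against $\Pi'_{GG}(0)$. Hence
$\tau=9/2-\pi^2/6$. For $h\gg1$, with $L=\ln h$, the changes in $\tau$ are
\begin{align*}
A_{L,R},\,E:&\ -\tfrac14L-\tfrac94+\tfrac{\pi^2}{12}, & C:&\ -L-1,\\
R:&\ \tfrac1{16}L^2-\tfrac5{16}L-\tfrac5{32}+\tfrac{\pi^2}{12}, &
\Pi:&\ \tfrac1{12}L-\tfrac1{72},\\
K:&\ \tfrac14L^2+\tfrac12L+\tfrac{\pi^2}{12}.
\end{align*}
The two limits are therefore
\begin{equation}
2\tau=9-\frac{\pi^2}{3},\qquad
2\tau=\frac{311+24\pi^2-282L+90L^2}{144}.
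\end{equation}
Both agree with the known SM results \cite{Barbieri,FTJ}. This tests every term
of eq.(\ref{main}) except the scalar loop in $P_{ij}$, which vanishes in the SM.

\subsection*{4. Updated constraints on $\xi$ and the charged PGB mass}

{\bf One extra doublet.} Add to the SM a doublet $\Phi$ of pole mass $M$, with
no vacuum value and no quartic coupling to the Higgs field. Let $y_\Phi$ be its
$\overline{MS}$ coupling to $\bar q_Lt_R$, multiplied by $T^A$ for an octet.
Define
\[
(Y,N,n)=(|y_\Phi|^2,\,3|y_\Phi|^2,\,1)\ \ \mbox{(singlet)},\qquad
(\tfrac43|y_\Phi|^2,\,\tfrac12|y_\Phi|^2,\,0)\ \ \mbox{(octet)},
\]
and $x=M^2/m^2$, $\ell=\ln x$, $\Lambda=\ln(\mu^2/m^2)$. Split
$W=\kappa y^2W_H+\kappa YW_\Phi$, and likewise $\delta$. For any $M$,
eq.(\ref{main}) gives
\begin{equation}
2\delta g_L^{new}=\kappa Yf+\kappa^2Y\,
[\,YT_1+NT_2+y^2(T_3+T_4+3nT_5)\,],
\label{one}
\end{equation}
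where $f=f(x)$ and
\begin{align}
T_1&=\int_0^\infty\frac{u\,\hat W_\Phi\,du}{u+x}-V(1,x;0)f,\qquad
T_4=\int_0^\infty\frac{u\,\hat W_H\,du}{u+x}-V(1,0;0)f,\nonumber\\
T_3&=\delta_\Phi-V(1,x;0)+\int_0^\infty W_\Phi\,du,\nonumber\\
T_2&=-\Big(\Lambda+\frac52\Big)f+\frac{\ell}{x-1}
+\frac{\ln|x-1|}{x}\Big[\frac{x+1}{x-1}\,\ell-2\Big],\\
T_5&=-2(\Lambda+1)f-\frac{\ell}{x-1}+\frac{\pi^2/6-{\rm Li}_2(1-x)}{x}.\nonumber
\end{align}
Here $T_3$ is the effect of $\Phi$ on the Goldstone diagram. The term $T_2$ is
the fermion loop on the $\Phi$ line, subtracted at the pole, and $T_5$ is the
$G$--$\Phi$ mixing. These two follow by elementary integration from
\[
\Pi=u(\Lambda+2)+1-\frac{D^2\ln D}{u},\qquad
\frac{uP}{2D}=\frac{\ln D}{2u}-\frac1{2D},
\]
written per unit $\kappa\,{\rm tr}(y_i^\dagger y_j)$. The $\mu$ dependence of
eq.(\ref{one}) cancels, as it must, against the running
$dY/d\Lambda=\kappa Y[\frac32(Y+y^2)+N+6ny^2]$.

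\medskip\noindent
{\bf The heavy limit.} We now keep the leading power of $1/x$, so that
$xf=\ell-1$. For $\Phi$ one has $C=R=0$. With $w=u/x$ and
$V_0=(\Lambda-\ell)/2+1/4$,
\begin{gather*}
V(1,x)\simeq V(0,x)=V_0-p(w),\qquad
p(w)=\int_0^1\!\beta\ln[1+(1-\beta)w]\,d\beta,\\
xe\simeq\frac{\ell+(1-1/w)\ln(1+w)}{1+w}.
\end{gather*}
Substitution in eq.(\ref{W}) gives
\[
xT_1=-3V_0(\ell-1)+\int_0^\infty\!\frac{dw}{1+w}
\Big[\frac{5p}{w}-\frac12\frac{dp}{dw}-\frac{xe}{2}\Big].
\]
The three integrals are $15/8$, $-1/8$ and $-(\ell+2-\pi^2/6)/2$.

In $T_3$ the values of $V$ at $u=0$ cancel exactly. After one integration by
parts,
\[
T_3=\frac1{2x}+\int_0^\infty\!du
\Big[\frac{(9u-1)p}{2D^3}+\frac{(1-u/2)e}{D^2}\Big].
\]
Split the range at $1\ll U\ll x$. The two integrals are
$(3\ell/4+5/24)/x$ and $(-\ell^2/2+2\ell-1-\pi^2/6)/x$.

The term $T_4$ contains the Higgs mass. We evaluate it at $\mu=m$; its $\mu$
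dependence is $-\frac32\Lambda f$. At this scale
\[
\delta_H=d(h)\equiv\frac12-\int_0^1(1+\beta)\ln[(1-\beta)^2+\beta h]\,d\beta .
\]
For large $u$ one has $R\to-h/4u$, and so $u^2\hat W_H\to2\ln u+w_0$ with
$w_0=d-21/4+h/4$. It follows that
\[
xT_4=\ell^2+\frac{\pi^2}{3}+w_0\ell-\frac34(\ell-1)+J,\qquad
J=\fp u\,\hat W_H\,du .
\]
Here fp means integrating up to $U\to\infty$ and dropping all terms that grow
with $U$. The $bG$ loop in $A_R$ contributes $5/2-\pi^2/6$ to $J$, and the mass
shift contributes $-2d$. Integrating the derivative terms by parts gives
\begin{align*}
J={}&3-\frac{\pi^2}{6}-2d
+\frac12\sum_{z=0,h}\fp\Big[\frac{u(1-u/2)e}{D^2}-\frac{3u^2V}{D^3}\Big]du\\
&+2\int\frac{uC}{D^2}du-\frac h8-\fp\frac{u^2R}{D^2}du ,
\end{align*}
where $V=V(1,z)$ and $e=e(z)$.

The remaining integrals reduce to the two-loop vacuum integral with squared
masses $(1,1,z)$ and its mass derivative \cite{DT}. For $z<4$ let
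\[
F(z)=4\sqrt{\frac z{4-z}}\;{\rm Cl}_2\Big(2\arcsin\frac{\sqrt z}{2}\Big),
\qquad z(4-z)\frac{dF}{dz}=2F-2z\ln z .
\]
In the present cutoff scheme those integrals read
\begin{gather*}
\fp\frac{uB}{D^2}du=-2-\frac F2,\qquad \fp\frac{ue}{D}du=-\frac F2,\\
\fp\frac{uB}{D}du=\frac{4-z}2F+z\ln z+(\mbox{linear in }z).
\end{gather*}
An integration by parts in $\beta$ gives $(u^2V)'=u(B+e-\frac12)$. With this
identity each term of the sum over $z$ equals $15/4+F(z)$, and the $C$ term
equals $F(h)/2$. It also gives $\fp u^2V\,du/D^2=(3-z)F/2$ up to terms linear in
$z$, which drop out of $R$. Since
\[
\int_0^h(3-z)F\,dz=\frac{h(4-h)}2F(h)+\frac{h^2}4(2\ln h-1),
\]
we get $\fp u^2R\,du/D^2=F/4+(h\ln h)/4-h/8$. Therefore
\[
J=\frac{27}4-\frac{\pi^2}6-2d+\frac34F(h)-\frac h4\ln h .
\]

We collect the terms at $\mu=M$ and add the known QCD correction:
\begin{equation}
\delta g_L^{new}=\frac{\kappa Y(M)}{2x}\Big\{xf+\frac{\alpha_s}{4\pi}G_s
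+\kappa\big[YG_1+NG_2+y^2(G_3+3nG_4)\big]\Big\}.
\label{heavy}
\end{equation}
Up to corrections of order $1/x$ times logarithms, the new coefficients are
\begin{align}
G_1&=-\frac54\ell+\frac32+\frac{\pi^2}{12},\qquad\quad
G_2=-\frac52(\ell-1),\nonumber\\
G_3&=-\ell^2-\frac74\ell+\frac{173}{24}+d(h)(\ell-2)
+\frac h4(\ell-\ln h)+\frac34F(h),\label{G}\\
G_4&=-\frac32\ell^2-\ell+2+\frac{\pi^2}{3}.\nonumber
\end{align}
The QCD term is the large-$x$ limit of eqs.(16) and (19) of ref.\cite{DS}. We
convert it to $Y(M)$ with the factor $1+(\alpha_s/3\pi)(6\ell+8)$:
\begin{equation}
G_s=\frac43(8\ell-8-2\pi^2)
+3(1-n)\Big(-\frac32\ell^2+6\ell-3+\frac{\pi^2}2\Big).
\end{equation}

The double logarithms in eq.(\ref{G}) can be checked independently. Integrate
out $\Phi$ and iterate the one-loop anomalous dimensions of ref.\cite{JMT}. The
first derivative of $C_{Hq}^{(1)}+C_{Hq}^{(3)}$ with respect to $\ln\mu$ is
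$\kappa y^2Y/M^2$. The second derivative is $\kappa^2y^4Y/M^2$ times 22 for the
octet and 40 for the singlet. With $dy^2/d\ln\mu=9\kappa y^4$, the coefficients
of $\ell^2$ are $9/2-22/4=-1$ and $9/2-40/4=-11/2$. These agree with $G_3$ and
$G_3+3G_4$.

For $m=172.5$ GeV and $m_h=125.2$ GeV one has $d=1.381$, $F=1.510$ and
$G_3=-\ell^2-0.237\ell+5.66$. For a singlet of mass 2 TeV, the new terms reduce
the one-loop result by about 25\% if $|y_\Phi(M)|=1$. The reduction is about
40\% if $|y_\Phi(M)|=2$.

\medskip\noindent
{\bf The OGTM.} We assume that the top mass comes from the techniquark
condensate through color-blind sideways bosons. The PGB couplings then follow
from $m_t\,\bar q_L\exp(2i\pi^AT^A/F_\pi)\,t_R$, with
${\rm tr}\,T^AT^B=\delta^{AB}/2$ and $F_\pi=v/2$. The charged octet has
$y_\Phi=2m_t/F_\pi$, so $Y=32\bar y_t^2/3$, where $\bar y_t$ is the running top
Yukawa coupling. The singlet has only $Y=\bar y_t^2/3$, and we drop it. With
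this normalization the one-loop octet term is $\Delta_b^{new}\approx-0.02$ at
650 GeV, larger than the value quoted in ref.\cite{Xiao}.

A two-loop prediction requires a renormalizable description. We therefore place
the octet in a linear doublet, with $M=m_{p2}$, and include an SM-like Higgs
boson. Our numbers neglect the quartic couplings of this doublet. Their effect
is contained in eq.(\ref{main}), but it need not be small in a QCD-like theory.

Table 1 gives eq.(\ref{heavy}) with and without the new terms. They lower the
shift by 10--14\%, which is more than the QCD correction at every mass listed.
Interpolation gives the mass limits in Table 2.

The sideways ETC term is $\Delta_b^{new}=-0.129\,\xi^2(m_t/176\,{\rm GeV})$
\cite{CSS,Xiao}. It has the same sign as the octet term, so we bound each
separately. As in ref.\cite{Xiao}, diagonal ETC exchange is not included. The
limits on $\xi$ in Table 2 are larger by $\sqrt2$ in the one-doublet model.

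\subsection*{5. Conclusions}

We have extended the two-loop heavy-top correction to the $Zb\overline{b}$
vertex from the SM to scalar sectors with any number of doublets. The results
are the following.

(a). Eq.(\ref{main}) is the complete gaugeless two-loop vertex for arbitrary
masses, mixings, phases and scalar self-couplings. It reproduces both known
limits of the SM.

(b). For a heavy singlet or octet doublet, eqs.(\ref{heavy},\ref{G}) give the
Yukawa correction in closed form, with the constants and the Higgs-mass
dependence. For the OGTM octet it exceeds the QCD correction in the scheme used
here.

(c). For a weakly self-coupled octet, $R_b$ gives $m_{p2}>1.7$ TeV and
$\xi<0.17$ by the statistical method of ref.\cite{Xiao}, in place of 600 GeV and
0.28. Under the flavor assumption of Sec.2, $B_s\to\mu^+\mu^-$ gives
$m_{p2}>3.1$ TeV and $\xi<0.10$ even by the conservative method. This
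tightening comes from newer data and from the one-loop normalization. The
two-loop terms lower the mass limits by about 7\%, so a bound based on the
one-loop and QCD terms alone is too strong by that amount.

\bigskip\noindent
Table 1. The octet contribution to $10^4\,\delta g_L^{new}$ from
eq.(\ref{heavy}), with $\alpha_s=0.09$. The inputs $\bar y_t^2(M)$ are rounded
SM running values.
\begin{center}
\begin{tabular}{l|cccccc}\hline\hline
$m_{p2}$ (TeV) & 1 & 1.5 & 2 & 3 & 4 & 5\\ \hline
$\bar y_t^2(M)$ & 0.73 & 0.70 & 0.68 & 0.66 & 0.64 & 0.63\\
one loop + QCD & 20.6 & 10.9 & 6.8 & 3.4 & 2.05 & 1.38\\
with two-loop Yukawa terms & 18.6 & 9.7 & 6.0 & 3.0 & 1.78 & 1.19\\ \hline\hline
\end{tabular}
\end{center}

\noindent
Table 2. Limits at 95\% C.L. in the OGTM. The values in parentheses omit the
two-loop Yukawa terms.
\begin{center}
\begin{tabular}{l|ccc}\hline\hline
 & $10^4\,\delta g_L^{new}<$ & $m_{p2}$ (TeV) $>$ & $\xi<$\\ \hline
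$R_b$, method I & 8.1 & 1.7 (1.8) & 0.17\\
$R_b$, method II & 13.4 & 1.2 (1.3) & 0.22\\
$B_s\to\mu^+\mu^-$, method I & 1.24 & 4.9 (5.3) & 0.07\\
$B_s\to\mu^+\mu^-$, method II & 2.8 & 3.1 (3.4) & 0.10\\ \hline\hline
\end{tabular}
\end{center}

\end{document}
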